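\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{paralist}

\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\logcfl}{\mathsf{logCFL}}
\newcommand{\logdcfl}{\mathsf{logDCFL}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\SAC}{\mathsf{SAC}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\ltl}{\mathsf{LTL}}
\newcommand{\mtl}{\mathsf{MTL}}
\newcommand{\U}{\mathbin{\mathrm{U}}}
\newcommand{\claimof}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the Complexity of Evaluating\\ Monotone Planar Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The circuit value problem is $\mathsf{P}$-complete for monotone circuits and
for planar circuits, but has fast parallel algorithms for circuits that are
both. The best published bound for general monotone planar circuits, dating
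from 2006, is $\AC^1[\logcfl]=\SAC^2$. Bundala and Ouaknine showed that a
special case of this problem stands in the way of better algorithms for
temporal-logic path checking. In this paper, we prove that monotone planar
circuits can be evaluated in $\logcfl=\SAC^1$, whatever their embedding, their
fan-in and the position of their inputs. In particular, the problem is in
$\AC^1$, in $\NC^2$ and in space $O(\log^2 n)$. We then obtain the same bound
for monotone circuits of bounded genus, and for $\mtl$ path checking on
formulae of bounded branching rank, which include the formulae in the
reduction of Bundala and Ouaknine.
\end{abstract}

\section{Introduction}

The \emph{circuit value problem} asks for the output of a given Boolean circuit
on a given input. It is the standard example of a problem that resists
parallelisation, and it remains $\mathsf{P}$-complete for monotone circuits and
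for planar circuits~\cite{Gold77}. Circuits that are both monotone and planar
are an exception, and one that matters in verification. Kuhtz and
Finkbeiner~\cite{KF09} used them to show that \emph{path checking} for $\ltl$,
that is, deciding whether a finite trace satisfies a formula, is in
$\AC^1[\logdcfl]$. Bundala and Ouaknine~\cite{BO14} extended this bound to
$\mtl$. They also reduced the evaluation of upward-layered monotone circuits to
$\ltl$ path checking, and observed that the bound for path checking therefore
cannot be improved without improving the bound for these circuits.

Monotone planar circuits have been studied for more than forty years, and the
known results depend on where the inputs lie. For upward-stratified circuits,
whose inputs all lie in the bottom layer, Goldschlager~\cite{Gold80} gave an
algorithm using space $O(\log^2 n)$. This was improved to $\logcfl$ by Dymond
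and Cook~\cite{DC89}, and to $\logdcfl$ by Barrington et al.~\cite{BLMS99}. The
last bound holds whenever all inputs lie on one face~\cite{CD06}, or on a
constant number of faces of a fixed surface~\cite{DG22}. With inputs anywhere,
the problem was placed in $\NC$ by Yang~\cite{Yang91} and by Delcher and
Kosaraju~\cite{DK95}; see also~\cite{RY96}. The best published bounds that we
know are those of Limaye, Mahajan and Sarma~\cite{LMS09}:
$\AC^1[\logcfl]=\SAC^2\subseteq\NC^3$ in general, and $\AC^1[\logdcfl]$ for
upward-layered circuits. Both take logarithmically many rounds, each of which
solves instances with the inputs on one face.

In this paper, we show that the rounds are unnecessary: \emph{the circuit value
problem for arbitrary monotone planar circuits is in $\logcfl$}. This removes a
logarithmic factor from the known bounds on parallel time and on space, and
gives for all planar circuits the bound that Dymond and Cook obtained for
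upward-stratified ones.

We start from their idea of certifying the output by a polynomial-size tree of
statements about intervals of the circuit. An input in the interior can punch a
hole in the certificate, and a certificate with many holes looks like a grid
rather than a tree. We let an interval run across holes and record only
\emph{how many} of its wires are true. Once the holes have been evaluated, this
number pins down all the other wires. Counts are used in the same spirit by
Immerman~\cite{Imm88} and Szelepcs\'enyi~\cite{Sze88}. The main new ingredient
is a decomposition of the evaluated circuit into \emph{regions}, together with a
planarity argument showing that the holes we need to cross lie within the part
of the circuit being certified. Their cost can then be paid for by a halving
argument of the kind used in tree contraction~\cite{MR85}.

Our results place in $\logcfl$ (i)~the evaluation of monotone planar circuits
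(Theorem~\ref{thm:main}), (ii)~the evaluation of monotone circuits of bounded
genus (Theorem~\ref{thm:genus}), and (iii)~$\mtl$ path checking for formulae of
bounded branching rank (Theorem~\ref{thm:mtl}). The first and the third result
overcome the obstacle identified in~\cite{BO14}. They do not improve the bound
of~\cite{KF09,BO14} for unrestricted formulae.

\section{Preliminaries}

\textbf{Circuits:} A \defemph{monotone circuit} is a finite directed acyclic
graph with a designated output vertex. Its vertices are \defemph{gates} of type
AND or OR, of arbitrary fan-in and fan-out, and its edges are \defemph{wires}.
An AND gate without predecessors is an input with value $1$, and an OR gate
without predecessors is an input with value $0$. A wire $(u,v)$ has
\defemph{tail} $u$ and \defemph{head} $v$, and \defemph{carries} the value
of~$u$. The value $1$ is \defemph{controlling} for OR gates, and $0$ is
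controlling for AND gates. A gate has its controlling value if and only if some
wire into it carries that value, and it has the other value if and only if all
wires into it carry the other value. The circuit value problem
(\defemph{CVP}) asks whether the output gate has value~$1$.

Connectivity and planarity refer to the underlying undirected graph. No
embedding is supplied with the circuit. Planarity can be tested, and the
rotation system of a planar embedding computed, in logarithmic
space~\cite{AM04,Rei08}.

\textbf{Complexity Classes:} A problem is in $\logcfl$ if it reduces in
logarithmic space to a context-free language. By Sudborough's
theorem~\cite{Sud78}, these are exactly the problems accepted in polynomial time
by a nondeterministic logspace Turing machine with an additional stack. The
class $\logdcfl$ is the deterministic counterpart. The class $\logcfl$ is
closed under complement~\cite{BCDRT89}, and equals the uniform circuit class
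$\SAC^1$~\cite{Ven91}. Hence
\[
\NL\subseteq\logcfl\subseteq\AC^1\subseteq\NC^2\subseteq
\mathsf{DSPACE}(\log^2 n).
\]
A function with polynomially long output is
\defemph{$\logcfl$-computable} if the bits of its output can be decided in
$\logcfl$. Such functions are closed under composition: whenever the outer
machine needs a bit of its input, it guesses the bit and verifies the guess on
top of its current stack. They are also computed by uniform polynomial-size
circuits of unbounded fan-in and depth $O(\log n)$.

\textbf{Temporal Logics:} A \defemph{trace} has positions $1,\ldots,\ell$, each
with a set of true propositions, and timestamps $\tau_1<\cdots<\tau_\ell$ given
in binary. As in~\cite{BO14}, $\mtl$ formulae are built from literals using
$\wedge$, $\vee$, Next $\mathrm{X}_I$, Until $\U_I$, Release $\mathrm{R}_I$ and
the past versions of these operators, where $I\subseteq[0,\infty)$ is an
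interval. The formula $\mathrm{X}_I\varphi$ holds at $i$ if $i<\ell$,
$\tau_{i+1}-\tau_i\in I$ and $\varphi$ holds at $i+1$. The formula
$\varphi\U_I\psi$ holds at $i$ if, for some $j$ with $\tau_j-\tau_i\in I$,
$\psi$ holds at $j$ and $\varphi$ holds throughout $[i,j)$. Release is the dual
of Until, and the past operators are mirror images. In $\ltl$, every interval is
$[0,\infty)$. Path checking asks whether a given formula holds at position~$1$
of a given trace.

\section{Regions and arcs of a monotone planar circuit}
\label{sec:regions}

Given a monotone planar circuit, we first put it into a normal form. Delete all
gates without a directed path to the output, and add a new gate whose only
predecessor is the output. Sort the gates by the length of a longest directed
path ending in them, name them $1,\ldots,n$ in this order, and compute a planar
rotation system. The questions about paths are in $\NL$, so the normal form is
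$\logcfl$-computable. Now every wire $(u,v)$ has $u<v$, and every gate has a
directed path to~$n$. The only wire into $n$ is $(n-1,n)$, and it carries the
answer. For the analysis, fix a polygonal drawing with this rotation system in
which $n$ lies on the unbounded face.

For $0\le t<n$, the wires \defemph{at level $t$} are the wires $(u,v)$ with
$u\le t<v$. A \defemph{component} at level $t$ is a connected component $X$ of
the subgraph induced by $\{1,\ldots,t\}$. Its \defemph{bond} $\delta_t(X)$ is the
set of wires at level $t$ with tail in~$X$. These are all the wires with
exactly one end in~$X$.

Every gate outside $X$ has a directed path to $n$ that avoids $X$, and so lies
in the unbounded face of the drawing of~$X$. Filling in the bounded faces of
that drawing and thickening the result slightly gives a closed disc $D_t(X)$.
Its boundary $\gamma_t(X)$ is crossed once by each wire of $\delta_t(X)$, and
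meets no other wire. We let the thickness grow with $t$, so that $D_t(X)$ lies
in the interior of $D_{t'}(X')$ whenever $t<t'$ and $X\subseteq X'$.

The circle $\gamma_t(X)$ orders the bond cyclically. An \defemph{arc} at level
$t$ is a nonempty set of consecutive wires of a bond at level $t$, possibly the
whole bond. An arc is specified by its level, first wire and length, using
$O(\log n)$ bits.

\begin{lemma}\label{lem:bonds}
The following hold.
\begin{compactenum}[(a)]
\item The cyclic orders of all bonds can be computed in logarithmic space from
the normal form.
\item If $Y$ and $Y'$ are disjoint connected subsets of a component, then no
four wires of its bond have their tails in $Y,Y',Y,Y'$ in this cyclic order.
\item Let $X$ be the component of gate $s$ at level $s$, and let
$X_i\subseteq X$ be a component at level $s-1$. The wires from $X_i$ to $s$ form
an arc of $\delta_{s-1}(X_i)$. If $M$ is an arc of $\delta_s(X)$, then
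$M\cap\delta_{s-1}(X_i)$ is a union of at most two arcs of
$\delta_{s-1}(X_i)$.
\end{compactenum}
\end{lemma}

Next, we partition $\{1,\ldots,t\}$ into \defemph{regions at level $t$}, each
with a \defemph{value}. Regions depend on the values of the gates. They serve
only in the analysis, and our algorithm never computes them. There are no
regions at level~$0$. To pass from level $s-1$ to level $s$, merge the gate $s$
with every region that has a wire into $s$ and either
\begin{compactitem}
\item has the same value as $s$, or
\item has no wire into a gate greater than $s$.
\end{compactitem}
The merged region takes the value of $s$, and all other regions are unchanged.
The \defemph{wires of} a region at level $t$ are the wires at level $t$ with
tail in the region.

For example, let $g_1$ and $g_2$ be inputs with values $1$ and $0$, and let
$g_3=g_1\wedge g_2$, $g_4=g_1\vee g_3$ and $g_5=g_1\wedge g_4$. At level $3$ the
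regions are $\{g_1\}$, with value $1$, and $\{g_2,g_3\}$, with value~$0$. The
gate $g_4$ merges with the first because their values agree, and with the
second because it consumes the last wire of that region. So level $4$ has a
single region. It contains gates of both values, but all its wires carry~$1$.

\begin{lemma}\label{lem:regions}
Every region is connected and has at least one wire, and all its wires carry
its value. If a wire into $s$ carries the value of $s$, then its tail lies in
the region of $s$ at level~$s$.
\end{lemma}

A region \defemph{meets} an arc $A$ at the same level if one of its wires
belongs to~$A$. Let $N(A)$ be the union of the regions that meet $A$, and call
$|N(A)|$ the \defemph{weight} of~$A$. A region $Z$ is connected, so its wires
lie in one bond. The \defemph{gaps} of $Z$ are the maximal arcs of that bond
containing no wire of~$Z$. By Lemma~\ref{lem:bonds}(b), no region meets two gaps
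of~$Z$. Thus \emph{the sets $N(\Gamma)$, for $\Gamma$ a gap of $Z$, are disjoint
from each other and from $Z$}. In the example, the wire $(g_3,g_4)$ is a gap of
$\{g_1\}$ at level $3$, of weight~$2$.

It remains to describe what an arc needs from an earlier region. A wire
\defemph{feeds} an arc $J$ if it is the first wire of a directed path that ends
with a wire of $J$ and in which all wires have their tails in $N(J)$. In
particular, the wires of $J$ feed~$J$. An arc $J'$ feeds $J$ if all its wires
feed $J$ and its level is at most that of~$J$. In that case $N(J')\subseteq
N(J)$, because regions only grow with the level. Concatenating paths, we see
that every wire feeding $J'$ then feeds $J$ as well.

Let $Z$ be a region whose level is at most that of $J$. Define $I(Z,J)$ to be
the set consisting of
\begin{compactitem}
\item the wires of $Z$ that feed $J$, and
\item every gap of $Z$ whose wires all feed $J$, provided that the wires of $Z$
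on both sides of it also feed $J$.
\end{compactitem}
The following lemma is the central use of planarity.

\begin{lemma}\label{lem:enclosure}
The set $I(Z,J)$ is either empty or an arc that feeds $J$. If $J'$ feeds $J$ and
its level is at least that of $Z$, then $I(Z,J')\subseteq I(Z,J)$.
\end{lemma}

Thus a single arc contains all the wires of $Z$ that matter for $J$, and
everything else in that arc comes from $N(J)\setminus Z$. The arc may well have
gaps, but they are light whenever $N(J)$ is not much larger than~$Z$.

\section{Monotone planar CVP is in $\logcfl$}
\label{sec:main}

We now give a proof system for statements about arcs, and show that true
statements have proof trees of polynomial size.

A \defemph{claim} $\claimof{A}{f}$ asserts that exactly $f$ wires of the arc $A$
carry~$1$. We write $[A]$ for the unique true claim about~$A$. A
\defemph{sequent} $H\vdash\Theta$ consists of a claim $\Theta$ and at most one
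hypothesis $H$, which is also a claim. It is \defemph{valid} if $\Theta$ is true
or its hypothesis is false. There are four rules. In the rules Sum and Gate, any
premise may omit the hypothesis~$H$.

\smallskip\noindent\textbf{Sum:} Let the arc $A$ be the disjoint union of arcs
$A_1,\ldots,A_k$, where $1\le k\le32$. From $H\vdash\claimof{A_i}{f_i}$ for all
$i$, infer $H\vdash\claimof{A}{\sum_i f_i}$.

\smallskip\noindent\textbf{Cut:} From $H\vdash\Theta'$ and
$\Theta'\vdash\Theta$, infer $H\vdash\Theta$.

\smallskip\noindent\textbf{Gate:} Let $M$ be an arc at level $s$ in the bond of
the component of $s$, and let $b\in\{0,1\}$. Let $m$ be the number of wires of
$M$ with tail $s$, and let $B_1,\ldots,B_k$ be the maximal arcs at level $s-1$
contained in~$M$. The premises are $H\vdash\claimof{B_i}{f_i}$ for all $i$ and,
if $m>0$, the following \defemph{witnesses} that $s$ has value~$b$:
\begin{compactitem}
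\item if $b$ is controlling for $s$, the sequent $H\vdash\claimof{\{e\}}{b}$ for
one wire $e$ into $s$;
\item otherwise, the sequent $H\vdash\claimof{B}{b|B|}$ for every arc $B$ that
consists of all the wires from one component at level $s-1$ to~$s$.
\end{compactitem}
The conclusion is $H\vdash\claimof{M}{bm+\sum_i f_i}$.

\smallskip\noindent\textbf{Count:} Let $I$ and $J$ be arcs, possibly at
different levels, with $J\subseteq I$, and let $b\in\{0,1\}$. Let
$\Gamma_1,\ldots,\Gamma_k\subseteq I$, where $k\ge0$, be disjoint arcs at the
level of $I$, each contained in $J$ or disjoint from it. Put
$R=I\setminus\bigcup_i\Gamma_i$. From $\vdash\claimof{\Gamma_i}{f_i}$ for all
$i$, infer
\[
\Bigl\langle I,\ b|R|+\sum_i f_i\Bigr\rangle\ \vdash\
\Bigl\langle J,\ b|R\cap J|+\sum_{\Gamma_i\subseteq J}f_i\Bigr\rangle .
\]

To see what the last rule does, suppose that an arc of ten wires is assumed to
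contain seven ones, and that two disjoint parts of it, with four wires in all,
have been shown to contain a single one. Then the remaining six wires all
carry~$1$. So the hypothesis, which has only $O(\log n)$ bits, tells us the
values of wires that we could not afford to recompute.

A \defemph{derivation} is a finite tree of rule applications, and its
\defemph{size} is the number of applications. The leaves are applications of
Gate or Count without premises.

\begin{lemma}\label{lem:sound}
Every derivable sequent is valid. Moreover, there is a nondeterministic logspace
machine with a stack that, given a circuit in normal form and a sequent, accepts
if and only if the sequent is derivable. If there is a derivation of size
$\sigma$, then the machine has an accepting run of length $\sigma\cdot
n^{O(1)}$.
\end{lemma}

We build small derivations by solving two kinds of task. The first is to derive
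$[A]$ outright, and its difficulty is measured by the weight of~$A$. The second
is to derive $[J]$ from a hypothesis about an earlier region $Z\subseteq N(J)$.
Let $Z'$ be the region containing $Z$ at the level of~$J$. We measure the second
task by
\[
\mu(Z,J)=2\alpha+\beta,\qquad\text{where }\alpha=|Z'\setminus Z|
\text{ and }\beta=|N(J)\setminus Z'|.
\]
Note that the gates of $Z$ do not contribute. If $\beta$ is the larger of the
two quantities, we split $J$ at a median gap. Otherwise, we split the levels at
the point where $Z$ has grown by $\alpha/2$. Either way we obtain at most four
tasks of measure at most $5\mu/6$. Their hypotheses are extracted from the
current one by Count, at the price of deriving the claims for some light gaps
outright.

\begin{lemma}\label{lem:size}
Let $p=50$.
\begin{compactenum}[(a)]
\item For every arc $A$, the sequent $\vdash[A]$ has a derivation of size at
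most $12\,|N(A)|^p$.
\item Let $Z$ be a region and $J$ an arc at the same or a later level, with
$Z\subseteq N(J)$. Then $[I(Z,J)]\vdash[J]$ has a derivation of size at most
$1+100\,\mu(Z,J)^p$. The hypothesis is absent if $I(Z,J)$ is empty.
\end{compactenum}
\end{lemma}

The wire $e=(n-1,n)$ forms an arc at level $n-1$. If the circuit evaluates to
$1$, then $\vdash\claimof{\{e\}}{1}$ has a derivation of size at most
$12n^{50}$, by Lemma~\ref{lem:size}(a). If it evaluates to $0$, then this
sequent has no derivation, by Lemma~\ref{lem:sound}. We run the machine of
Lemma~\ref{lem:sound} on the normal form, with a polynomial clock. Since the
normal form is $\logcfl$-computable, we obtain:

\begin{theorem}\label{thm:main}
The CVP for monotone planar circuits is in $\logcfl$. In particular, it is in
$\AC^1$, in $\NC^2$ and in $\mathsf{DSPACE}(\log^2n)$.
\end{theorem}

\section{Bounded genus}

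Let $\kappa$ be the largest number of pairwise vertex-disjoint non-planar
subgraphs of a monotone circuit. The orientable genus of a graph is the sum of
the genera of its components~\cite{BHKY62}, so a circuit of genus $g$ has
$\kappa\le g$. We reduce the CVP to $2\kappa+1$ rounds of the planar problem.
Datta and Gupta~\cite{DG22} also evaluate circuits on surfaces by cutting them
into planar pieces. Our cutting is simpler, since Theorem~\ref{thm:main} allows
the inputs of a piece to lie anywhere.

Sort the gates topologically and cut the list into blocks as follows. Take the
longest initial segment that induces a planar subgraph, then take the next gate
as a block by itself, and repeat with the rest of the list. Each such pair of
blocks induces a non-planar subgraph, so there are at most $2\kappa+1$ blocks.
They can be computed from the sorted list in logarithmic space.

Now evaluate the blocks in order. Replace each wire from an earlier block by a
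wire from a fresh input gate with the appropriate value. These gates have degree
one, so the block stays planar, and Theorem~\ref{thm:main} gives the values of
all its gates. Each round is thus $\logcfl$-computable. Therefore:

\begin{theorem}\label{thm:genus}
The CVP for monotone circuits of size $n$ and genus at most $g$ is decided by
uniform polynomial-size circuits of unbounded fan-in and depth
$O((g+1)\log n)$. For every fixed $g$, it is in $\logcfl$. The same holds with
$\kappa$ in place of~$g$.
\end{theorem}

No embedding is needed. For comparison, the algorithm of~\cite{DG22} takes time
$O(g\log(k+g)\log n)$, on the more restrictive CROW PRAM, when the inputs lie on
$k$ faces.

\section{$\mtl$ path checking}

The \defemph{branching rank} of a formula is the Strahler number of its parse
tree. A literal has rank $0$, and a unary operator preserves the rank. A binary
operator with arguments of ranks $r$ and $r'$ has rank $\max(r,r')$ if $r\ne
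r'$, and rank $r+1$ otherwise. Bounding the rank does not bound the nesting
depth of any operator. For instance, a formula has rank at most $1$ if every
binary operator in it has a literal as one of its arguments. The formulae to
which upward-layered circuits are reduced in~\cite{BO14} are of this kind.

A \defemph{transducer} is a monotone circuit with variable inputs
$x_1,\ldots,x_\ell$ and outputs $y_1,\ldots,y_\ell$ that can be drawn without
crossings in a horizontal strip, with the $x_i$ in order on the lower edge and
the $y_i$ in order on the upper edge. It may contain constant inputs. The next
lemma is due to Bundala and Ouaknine~\cite{BO14}, extending~\cite{KF09}. We
include a short proof for completeness.

\begin{lemma}\label{lem:transducer}
Given the timestamps, an $\mtl$ operator and, if the operator is binary, the
truth values of one of its arguments, one can construct in logarithmic space a
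transducer that maps the truth values of the remaining argument to those of the
result.
\end{lemma}

We evaluate the subformulae in rounds $j=0,1,\ldots$ according to their rank.
For $j\ge1$, a formula has rank at least $j$ exactly if it has a binary
subformula whose two arguments have rank at least $j-1$. So the ranks can be
determined along the way, in logarithmic space per round.

A subformula $\psi$ of rank $j$ has at most one argument of rank~$j$. Following
such arguments downwards gives a chain that ends in a literal, or in an operator
whose arguments were both evaluated in earlier rounds. We evaluate this last
formula directly. For every other operator on the chain, the argument off the
chain, if any, is already known, so Lemma~\ref{lem:transducer} applies. Stacking
the transducers gives a monotone planar circuit for the truth values of~$\psi$.
By Theorem~\ref{thm:main}, each round is $\logcfl$-computable. Therefore:

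\begin{theorem}\label{thm:mtl}
$\mtl$ path checking, on instances of size $n$ whose formula has branching rank
at most $r$, is decided by uniform polynomial-size circuits of unbounded fan-in
and depth $O((r+1)\log n)$. For every fixed $r$, it is in $\logcfl$.
\end{theorem}

The bound of~\cite{KF09,BO14} is $\AC^1[\logdcfl]$ even for $\ltl$ formulae of
rank~$1$. A formula of size $n$ can have rank $\Theta(\log n)$, however, and in
that case Theorem~\ref{thm:mtl} gives no improvement.

\section{Conclusion}

Monotone planar circuits can be evaluated in $\logcfl$ wherever their inputs
lie, and so can monotone circuits on any fixed orientable surface. We have not
proved a matching lower bound. Reachability in planar directed acyclic graphs is
the special case with a single true input and only OR gates besides. Improving
Theorem~\ref{thm:main} to $\logdcfl$ would therefore solve that problem
simultaneously in polynomial time and space $O(\log^2n)$~\cite{Cook79}, which to
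our knowledge is open. Is monotone planar CVP in $\NL$, and does
Theorem~\ref{thm:genus} extend to every proper minor-closed class? The precise
complexity of $\ltl$ path checking also remains open. Theorem~\ref{thm:mtl}
shows that any hardness beyond $\logcfl$ must come from the branching of the
formula.

\appendix

\section{Proof of Lemma~\ref{lem:bonds}}

\begin{proof}
\textbf{(a)} Between a wire $e$ and the next wire of the bond, the circle
$\gamma_t(X)$ runs inside one face of the circuit, alongside the boundary of
that face. To find the successor of $e$, walk along the boundary of the face to
the left of $e$, from the head of $e$ to its tail and onwards, until a wire at
level $t$ is met. This takes logarithmic space given the rotation system.
Iterating it enumerates the bond.

\textbf{(b)} Joining the two wires from $Y$ by a path in $Y$, and the two wires
from $Y'$ by a path in $Y'$, would give two disjoint curves in the disc $D_t(X)$
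with alternating endpoints on its boundary. This is impossible.

\textbf{(c)} Let $R=\delta_{s-1}(X_i)\cap\delta_s(X)$. This is the set of wires
of $\delta_{s-1}(X_i)$ whose head is not $s$. If $R$ is empty, there is nothing
to prove. Otherwise, the wires of $R$ cross the annulus between
$\gamma_{s-1}(X_i)$ and $\gamma_s(X)$ and cut it into sectors.

The set $X\setminus X_i$ is connected, because every component at level $s-1$
inside $X$ has a wire into~$s$. Its drawing, together with the parts inside the
annulus of all wires incident to it, is connected and avoids the wires of~$R$.
It therefore lies in one sector. Every wire of either bond that is not in $R$ is
incident to $X\setminus X_i$, and so meets the corresponding circle in that
sector. Hence the wires of $R$ are consecutive in both bonds, and in the same
order. It follows that $\delta_{s-1}(X_i)\setminus R$ is an arc. Finally, the
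arc $M$ meets $R$ in at most two runs of consecutive wires, and each run is an
arc of $\delta_{s-1}(X_i)$.\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:regions}}

\begin{proof}
We use induction on the level $s<n$. The new region is connected, since each
region merged into it is connected and has a wire into~$s$. It has a wire, since
$s$ has a directed path to~$n$. Each of its wires comes either from $s$ or from
a merged region with a wire into a gate greater than~$s$. Such a region was
merged because it has the value of~$s$. So all wires of the new region carry
that value.

A region that is not merged keeps a wire. Either it has no wire into $s$, and
keeps all its wires, or it fails the second merging condition.

Finally, if a wire into $s$ carries the value of $s$, then the region of its
tail at level $s-1$ has that value, and is merged with~$s$.\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:enclosure}}

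\begin{proof}
Every wire that feeds $J'$ also feeds $J$, so the second statement is immediate
from the definition. It is also immediate that all wires of $I(Z,J)$ feed~$J$.

Let $Z$ lie in the component $X$ at level $t$, and let $J$ be an arc of
$\delta_{t'}(X')$. Let $e$ and $e'$ be distinct wires of $Z$ that feed~$J$. We
show that, in one of the two directions around $\delta_t(X)$, all wires between
$e$ and $e'$ feed~$J$. The arc from $e$ to $e'$ in that direction is then
contained in $I(Z,J)$. Since each gap in $I(Z,J)$ is adjacent to a wire of $Z$
in $I(Z,J)$, it follows that $I(Z,J)$ is an arc.

Suppose, to the contrary, that $e,a,e',a'$ occur in this cyclic order and that
neither $a$ nor $a'$ feeds~$J$.

\textbf{A closed curve.} The tail of $e$ is in $N(J)$, so $Z\subseteq N(J)$ and
$X\subseteq X'$. Put $\gamma=\gamma_t(X)$ and $\gamma'=\gamma_{t'}(X')$. If
$t=t'$, move $\gamma'$ slightly outwards. Then $\gamma$ lies strictly inside
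$\gamma'$.

Choose directed paths $P$ and $P'$ showing that $e$ and $e'$ feed~$J$. Define a
closed curve $Q$, not necessarily simple, as follows. Follow $P$ from the tail
of $e$ until its last wire crosses $\gamma'$. Follow $\gamma'$ to the last wire
of $P'$, crossing only wires of~$J$. Follow $P'$ backwards to the tail of $e'$,
and return to the tail of $e$ by a path in~$Z$. By construction:
\begin{compactenum}[(i)]
\item every gate on $Q$ is in $Z$ or is the tail of a wire that feeds $J$;
\item every wire whose interior meets $Q$ has both ends in $Z$ or feeds $J$.
\end{compactenum}
In particular, $Q$ avoids all gates outside $N(J)$, and the interiors of all
wires whose tails are outside $N(J)$.

All gates of $P$ and $P'$ after the first are greater than~$t$. So $Q$ crosses
$\gamma$ exactly twice, on $e$ and on $e'$. Let $z$ and $z'$ be the points at
which $a$ and $a'$ cross $\gamma$. Going along $\gamma$ from $z$ to $z'$, we
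cross $Q$ exactly once. Hence $Q$ has different winding numbers around $z$ and
$z'$, and every curve from $z$ to $z'$ meets~$Q$. We obtain a contradiction by
joining both points to the gate $n$ without meeting~$Q$.

\textbf{Gates outside \boldmath$N(J)$.} Let $v\notin N(J)$. If $v>t'$, then a
directed path from $v$ to $n$ uses only gates outside $N(J)$, and avoids~$Q$. If
$v\le t'$, then the region of $v$ at level $t'$ is disjoint from $N(J)$. By
Lemma~\ref{lem:regions}, it is connected and has a wire into a gate greater
than~$t'$. Again we can reach $n$ using only gates outside $N(J)$, and so
avoid~$Q$.

\textbf{\boldmath The wires $a$ and $a'$.} By (ii), the interior of $a$
avoids~$Q$. If the tail of $a$ is outside $N(J)$, go from $z$ to the tail and
continue as above.

Otherwise, follow a directed path that starts with $a$ and leads to $n$,
stopping at the first gate outside $N(J)$. No wire of this path feeds $J$, and
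no gate on it after the tail of $a$ is the tail of a wire that feeds $J$, for in
either case $a$ would feed~$J$. These gates are greater than $t$, so they are
not in~$Z$. By (i) and (ii), the path from $z$ onwards avoids $Q$. It ends
outside $N(J)$, and we continue as above. The same argument applies
to~$a'$.\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:sound}}

\begin{proof}
The rules Sum and Cut clearly preserve validity. In Gate, the arcs $B_i$
partition the wires of $M$ whose tail is not $s$, and the witnesses imply that
$s$ has value~$b$. In Count, the premises and the hypothesis imply that $R$
contains exactly $b|R|$ ones. So every wire of $R$ carries $b$, and the
conclusion follows.

The machine guesses a derivation and traverses it depth first. For each sequent
it guesses a rule and generates the premises one at a time. Before turning to a
premise, it pushes its work tape onto the stack, and afterwards it restores the
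tape.

By Lemma~\ref{lem:bonds}(a), membership of a wire in an arc can be tested in
logarithmic space. The rules Sum and Cut involve a bounded number of arcs. For
Gate, the machine enumerates the arcs $B_i$ and the witnesses, guesses the
numbers $f_i$ and keeps their running sum. For Count, it scans $I$ in order,
guesses the arcs $\Gamma_i$ and the numbers $f_i$ as it goes, and keeps running
sums for the two claims in the conclusion. (If $I$ is a whole bond, it first
guesses where to start.) Each application thus takes logarithmic space and
polynomial time.\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:size}}

All claims in this appendix are true claims, and the rule Gate is always applied
with $b$ equal to the value of the gate. We need two auxiliary lemmas.

\begin{lemma}\label{lem:gate}
Let $Y$ be the region of the gate $s$ at level $s$, and let $M$ be an arc that
$Y$ meets. Then $[M]$ follows by Gate from the claims $[B]$ for a family of arcs
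$B$ at level $s-1$, each of which feeds~$M$. Each bond contains at most three of
these arcs, so each gate lies in at most three of the sets $N(B)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bonds}(c), a bond contains at most two of the arcs $B_i$ and
at most one witness arc. The arcs $B_i$ are subsets of $M$, and so feed it.
Witnesses are needed only if $M$ contains a wire with tail~$s$. We choose them
to consist of wires into $s$ that carry the value of~$s$. By
Lemma~\ref{lem:regions}, the tails of these wires lie in $Y\subseteq N(M)$, as
does $s$. So they feed~$M$.\qed
\end{proof}

\begin{lemma}\label{lem:split}
Let $B$ be an arc of weight at most $W$ such that every region meeting $B$ has
size at most $3W/4$. Then $B$ is a disjoint union of at most $32$ arcs of weight
at most $7W/8$.
\end{lemma}

\begin{proof}
List the wires of $B$ in order. Every region meeting $B$ places a charge equal
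to its size on its first wire in $B$, and another on its last. The total charge
is at most $2W$. Cut off the longest, possibly empty, prefix of charge at most
$W/8$, then cut off the next wire by itself, and repeat. Each such pair of
pieces has charge greater than $W/8$, so there are at most $32$ pieces.

A single wire has weight at most $3W/4$. Consider any other piece. The regions
that charge it have total size at most $W/8$. Any other region that meets it has
wires before, inside and after it. Two such regions would have alternating
wires, contrary to Lemma~\ref{lem:bonds}(b). So the weight of the piece is at
most $W/8+3W/4$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:size}]
We use induction on an integer $m\ge0$, proving first (a) for arcs of weight
$m$, and then (b) for pairs of measure~$m$. Every arc has weight at least~$1$.
We repeatedly use the following inequality. If $N_1,N_2,\ldots$ are subsets of
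$S$ of size at most $w$, and each element of $S$ lies in at most $c$ of them,
then
\begin{equation}\label{eq:sum}
\sum_i|N_i|^p\le c\,|S|\,w^{p-1}.
\end{equation}

\medskip\noindent\textbf{Part (a).} Let $W=|N(A)|$. If an arc $B$ satisfies the
assumptions of Lemma~\ref{lem:split}, then Sum and the induction hypothesis give
a derivation of $\vdash[B]$ of size at most
\begin{equation}\label{eq:split}
1+32\cdot12\,(7W/8)^p .
\end{equation}
This is less than $12W^p$, so we are done if $A$ itself satisfies these
assumptions.

Otherwise, $A$ meets a region $Z'$ of size greater than $3W/4$. Let $s$ be the
least level at which some region $Y\subseteq Z'$ has size greater than $3W/4$.
Then $Y$ is new at level $s$, so $s\in Y$. Moreover,
\[
\mu(Y,A)\le2(W-|Y|)<W/2 .
\]
Put $M=I(Y,A)$. By (b), the sequent $[M]\vdash[A]$ has a derivation of size at
most $1+100(W/2)^p$. If $M$ is empty, we are done. Otherwise $Y$ meets $M$, and
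we derive $\vdash[M]$ by Lemma~\ref{lem:gate} and apply Cut.

Each arc $B$ in the premises feeds $M$, and hence $A$, so $N(B)\subseteq N(A)$.
A region meeting $B$ is either contained in $Z'$, and has size at most $3W/4$ by
the choice of $s$, or is disjoint from $Z'$, and has size less than $W/4$. So
every $B$ satisfies the assumptions of Lemma~\ref{lem:split}.

The weights of the arcs $B$ add up to at most $3W$. Hence at most three of them
have weight greater than $7W/8$, and for these we use \eqref{eq:split}. For the
others we use the induction hypothesis, at a total cost of at most
$12\cdot3W(7W/8)^{p-1}$ by \eqref{eq:sum}. Altogether, the size is at most
\[
6+100\,(W/2)^p+12\cdot99\,(7/8)^{p-1}W^p\le12W^p,
\]
since $(7/8)^{49}<0.0015$.

\medskip\noindent\textbf{Part (b).} Let $t$ be the level of $Z$, and put
$I=I(Z,J)$. Let $Z'$, $\alpha$, $\beta$ and $\mu=2\alpha+\beta$ be as in the
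definition of $\mu(Z,J)$. Note that $|N(J)\setminus Z|=\alpha+\beta\le\mu$.

\smallskip\noindent\textbf{\boldmath Case $\mu=0$.} Here $N(J)=Z$. All wires of
$J$ are therefore wires of $Z$ at level $t$, and $J\subseteq I$. Since $I$ feeds
$J$, we have $N(I)\subseteq Z$, so $I$ consists of wires of $Z$ only. One
application of Count, with $k=0$ and $b$ the value of $Z$, derives
$[I]\vdash[J]$.

\smallskip
From now on $\mu\ge1$. Put $c=1+100(5\mu/6)^p$, which by induction bounds the
size for any pair of measure at most $5\mu/6$. We first record how the remaining
cases treat an arc $B$ that feeds $J$ and has level at least~$t$. At the level
of $B$, the set $Z$ lies in a single region. So $N(B)$ is either disjoint from
$Z$ or contains it.
\begin{compactenum}[(i)]
\item If $N(B)$ is disjoint from $Z$, then $N(B)\subseteq N(J)\setminus Z$. We
derive $\vdash[B]$ by (a), with size at most $12|N(B)|^p\le12\mu^p$.
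\item If $Z\subseteq N(B)$ and $\mu(Z,B)\le5\mu/6$, then we derive
$[I]\vdash[B]$ or $\vdash[B]$ with size at most $c+2+12\mu^p$.
\end{compactenum}
To justify (ii), put $I'=I(Z,B)$ and derive $[I']\vdash[B]$ by induction. If
$I'$ is empty, this suffices. Otherwise $I'\subseteq I$, by
Lemma~\ref{lem:enclosure}. Let $\Gamma_1,\ldots,\Gamma_k$ be the gaps of $Z$
contained in~$I$. Each is contained in $I'$ or disjoint from it, and all
remaining wires of $I$ carry the value of~$Z$. So Count derives $[I]\vdash[I']$
from the sequents $\vdash[\Gamma_i]$. Since $I$ feeds $J$, the sets
$N(\Gamma_i)$ are disjoint subsets of $N(J)\setminus Z$. By (a) and
\eqref{eq:sum}, these sequents have derivations of total size at most $12\mu^p$.
An application of Cut completes (ii).

\smallskip\noindent\textbf{\boldmath Case $\beta\ge\alpha$.} List the wires of
$J$ in order. Remove the longest prefix and the longest suffix that contain no
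wire of~$Z'$. What remains consists of wires and whole gaps of $Z'$, and the
weights of these gaps add up to at most~$\beta$. If they add up to more than
$\beta/2$, also remove the first gap at which the running total exceeds
$\beta/2$.

This divides $J$ into at most three removed arcs and at most two remaining ones,
all of which feed~$J$. The removed arcs fall under (i). A remaining arc $B$ is
met by $Z'$, and satisfies $|N(B)\setminus Z'|\le\beta/2$. Hence
\[
\mu(Z,B)\le2\alpha+\beta/2\le5\mu/6,
\]
and $B$ falls under (ii). One application of Sum derives $[I]\vdash[J]$, with
size at most $1+36\mu^p+2(c+2+12\mu^p)$.

\smallskip\noindent\textbf{\boldmath Case $\alpha>\beta$.} Let $s>t$ be the
least level at which the region $Y$ containing $Z$ satisfies
$|Y\setminus Z|>\alpha/2$. This level is at most that of $J$. The region $Y$ is
new at level $s$, so $s\in Y$. We have
\[
\mu(Y,J)\le\alpha+\beta\le5\mu/6 .
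\]
Put $M=I(Y,J)$, and derive $[M]\vdash[J]$ by induction, with size at most~$c$.
If $M$ is empty, Sum with $k=1$ adds the hypothesis $[I]$ and we are done.
Otherwise, we derive $[I]\vdash[M]$ by Lemma~\ref{lem:gate} and apply Cut.

The arcs $B$ in the premises are at level $s-1\ge t$. They feed $M$, and
hence~$J$. Those with $N(B)$ disjoint from $Z$ fall under (i), and cost at most
$36\mu^p$ in total by \eqref{eq:sum}. At most three arcs have $Z\subseteq N(B)$.
Consider one of them, and let $Z''$ be the region containing $Z$ at level $s-1$.
The choice of $s$ gives $|Z''\setminus Z|\le\alpha/2$, so
\[
\mu(Z,B)=|Z''\setminus Z|+|N(B)\setminus Z|\le\alpha/2+\alpha+\beta\le5\mu/6,
\]
where the last inequality uses $\beta\le\alpha$. These arcs therefore fall
under~(ii). The total size is at most $2+c+36\mu^p+3(c+2+12\mu^p)$.

\smallskip
In both of the last two cases, the size is at most
\[
8+72\mu^p+4c=12+72\mu^p+400\,(5/6)^p\mu^p\le100\mu^p ,
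\]
since $(5/6)^{50}<0.001$. This completes the induction.\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:transducer}}

\begin{proof}
We first show that every output $y_i$ is either constant or combines the inputs
in a window $[L_i,R_i]$ by a connective, AND or OR, that is the same for
all~$i$. Moreover, $L_i$ and $R_i$ are non-decreasing along the non-constant
outputs. For the Boolean connectives and Next, the windows are single positions.
Let $q$ denote the known argument of an Until operator.

\textbf{\boldmath Case $q\U_I x$.} The output $y_i$ is the disjunction of the
$x_j$ for which $\tau_j-\tau_i\in I$ and $q$ holds throughout $[i,j)$. These $j$
form an interval, whose endpoints are non-decreasing in $i$ wherever it is
nonempty. If it is empty, then $y_i=0$.

\textbf{\boldmath Case $x\U_I q$.} Let $m_i$ be the least $j$ such that
$\tau_j-\tau_i\in I$ and $q$ holds at~$j$. If there is none, then $y_i=0$, and
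if $m_i=i$, then $y_i=1$. Otherwise $y_i$ is the conjunction over $[i,m_i-1]$.
Suppose that $i<i'$ and $j=m_{i'}<m_i$. Then
$\tau_j-\tau_{i'}\le\tau_j-\tau_i\le\tau_{m_i}-\tau_i$, so $\tau_j-\tau_i\in I$,
contrary to the choice of~$m_i$. Hence $m_i$ is non-decreasing.

The other operators are duals or mirror images of these, and in all cases the
windows can be computed in logarithmic space.

Now put $d_{u,u}=x_u$. For every interval $[u,v]$ with $u<v$ that is contained
in a window, add a gate $d_{u,v}$ of the appropriate type, with predecessors
$d_{u,v-1}$ and $d_{u+1,v}$. Draw $d_{u,v}$ at the point $(u+v,v-u)$. The wires
are then edges of a diagonal grid, and do not cross. No window extends beyond
another at both ends, so the vertical ray above $d_{L_i,R_i}$ meets no gate or
wire. As $L_i+R_i$ is non-decreasing, we can lead wires up these rays and fan
them out to the non-constant outputs in order. The constant outputs are inserted
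between them as input gates.\qed
\end{proof}

\end{document}
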